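\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\mathrm{e}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\renewcommand{\theta}{\vartheta}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\grad}{\nabla}
\newcommand{\Ellip}{\mathrm{Ellip}}
\newcommand{\Lip}{\mathrm{Lip}}

\title[Unique continuation for the gradient: a direct proof]
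{A direct proof of scale-free unique continuation for the gradient of eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the scale-free unique continuation estimate of Dicke and Veseli\'c for the gradient of eigenfunctions of $-\diver A\grad$, where $A$ is uniformly elliptic and Lipschitz continuous. It rests on the Dirichlet principle and on one frequency function, summed over all observation balls. No Carleman estimate, elliptic regularity or reflection is needed.

The argument also removes the assumption on the boundary values of $A$, and it lowers the power of the energy in the exponent from $2/3$ to $1/2$.
\end{abstract}

\maketitle

\section{Introduction}

Waves in inhomogeneous or disordered media are modelled by divergence-type operators $-\diver A\grad$. When $A$ is increased on some set, an eigenvalue rises at a rate governed by the gradient of the eigenfunction on that set. Wegner estimates for random coefficients therefore call for lower bounds on this gradient that are uniform in the size of the domain.

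Dicke and Veseli\'c \cite{DV} proved such a bound for unions of small, evenly spread balls. They reduce it to the corresponding bound for the eigenfunction itself, which they take from Tautenhahn and Veseli\'c \cite{TV}; see \cite{RV,BTV} for earlier results of that kind. Nearly all the work lies in this second ingredient. It proceeds from a quantitative Carleman estimate \cite{NRT} to a three annuli inequality, and then through interpolation and chaining arguments. It also requires an extension of the equation beyond the cube, which forces a boundary assumption on the off-diagonal entries of $A$.

Here we prove the gradient estimate starting from the weak eigenvalue equation, and we quote no unique continuation result. Two choices keep the proof short. First, the only inequality needed at the boundary follows from the Dirichlet principle, by pushing the solution into the domain. This works in $H^1$, and edges and corners need no separate treatment. Second, we sum over the centers of the balls \emph{before} forming a frequency function. The summed mass is bounded above because the eigenfunction is normalized, so no volume factor appears and no distinction between good and bad cubes is needed. We treat only eigenfunctions; the differential inequalities and lower order terms covered by \cite{TV} play no role in the gradient estimate.

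The local tools have a long history. The frequency function is due to Almgren \cite{Alm}, and to Garofalo and Lin \cite{GL} for Lipschitz coefficients. We use Kukavica's weighted form of it \cite{Kuk}, see also \cite{BG,Dav}, and we remove the energy by adding a variable, as in \cite{Lin}. Deriving Rellich-type formulas from domain variations is classical in the calculus of variations. Monotonicity up to the boundary is known under a star-shapedness condition, see \cite{AEK} and, closest to our setting, Zhu and Zhuge \cite[Section~3]{ZZ}. That condition is arranged by a change of variables in \cite{AE} and by moving the center in \cite{KN,ZZ}; the exponential factor in \eqref{eq:q} below is a variant of this idea. Sums of local propagation of smallness estimates over a lattice are used, for instance, in \cite{BM}. Our last step, from the eigenfunction to its gradient, is a shortened form of the test function argument of \cite{DV}, which in turn draws on \cite{Nka}.

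Section~\ref{sec:main} fixes the notation, states the result and compares it with the one in \cite{DV}. Section~\ref{sec:proof} contains the complete proof.

\section{Notation and the main result}\label{sec:main}

For $d\in\NN$ and $L\in\NN_\infty:=\NN\cup\{\infty\}$ put $\Lambda_L=(-L/2,L/2)^d$. Open Euclidean balls are written $B(x,r)$. We consider symmetric matrix functions $A\colon\Lambda_L\to\RR^{d\times d}$ for which, with positive constants $\theta_{\Ellip,\pm}$ and $\theta_\Lip$,
\begin{gather}
\theta_{\Ellip,-}|\xi|^2\le\xi\cdot A(x)\xi\le\theta_{\Ellip,+}|\xi|^2,\tag{Ellip}\label{eq:ellip}\\
\norm{A(x)-A(y)}_\infty\le\theta_\Lip|x-y|\tag{Lip}\label{eq:lip}
\end{gather}
whenever $x,y\in\Lambda_L$ and $\xi\in\RR^d$. Set $\theta_\Ellip=\max\{\theta_{\Ellip,-}^{-1},\theta_{\Ellip,+}\}\ge1$. Let $H^L(A)$ be the Dirichlet realization of $-\diver A\grad$ in $L^2(\Lambda_L)$. Thus $H^L(A)\psi=E\psi$ means that $\psi\in H^1_0(\Lambda_L)$ and
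\begin{equation}\label{eq:weak}
\int_{\Lambda_L}\overline{\grad v}\cdot A\grad\psi=E\int_{\Lambda_L}\overline v\,\psi
\qquad\text{for all }v\in H^1_0(\Lambda_L).
\end{equation}

The observation sets are those of \cite{RV,TV,DV}.

\begin{definition}
Let $\delta\in(0,1/2)$. We call $Z=(z_j)_{j\in\ZZ^d}$ \emph{$(1,\delta)$-equidistributed} if each ball $B(z_j,\delta)$ lies in $j+\Lambda_1$. In this case we write
\[
S_{Z,\delta}(L)=\Lambda_L\cap\bigcup_{j\in\ZZ^d}B(z_j,\delta).
\]
\end{definition}

\begin{theorem}\label{thm:main}
There is $N>0$, depending only on $d$, $\theta_\Ellip$ and $\theta_\Lip$, with the following property. Let $L\in\NN_\infty$, let $A$ satisfy \eqref{eq:ellip} and \eqref{eq:lip}, and let $\psi\in\cD(H^L(A))$ solve $H^L(A)\psi=E\psi$ with $E>0$. Then
\begin{equation}\label{eq:main}
\norm{\grad\psi}_{L^2(S_{Z,\delta}(L))}^2\ge E^2\,\delta^{N(1+\sqrt E)}\,\norm{\psi}_{L^2(\Lambda_L)}^2
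\end{equation}
for every $\delta\in(0,1/2)$ and every $(1,\delta)$-equidistributed sequence $Z$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem~2.2]{DV}, including its explicit constant. There $0<E_-<E<E_+$, the radius $\delta$ is sufficiently small, $A$ obeys an additional boundary assumption called (Dir), and the constant is
\[
\frac{\delta^2E_-^2}{2\theta_{\Ellip,+}(8\theta_{\Ellip,+}+\delta^2E_-)}\Bigl(\frac\delta2\Bigr)^{N'(1+E_+^{2/3})}
\]
for some $N'=N'(d,\theta_\Ellip,\theta_\Lip)$. The first factor is at most $\theta_\Ellip^2E^2$, while $\delta/2\le1/4$ and $1+\sqrt E\le2(1+E_+^{2/3})$. Hence for $N'=2N+\log_2\theta_\Ellip$ this constant does not exceed the one in \eqref{eq:main}.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Treating real and imaginary parts separately, we may assume that $\psi$ is real and $\norm\psi_{L^2(\Lambda_L)}=1$. We write $\theta=\theta_\Ellip$ and $\kappa=\sqrt{2\theta}$. Unless stated otherwise, the constants $C,C_0,C_1,C_2$, those implied by $O(\cdot)$, and the radii $r_0,r_1,R$ depend only on $d$, $\theta$ and $\theta_\Lip$. The value of $C$ may change at each occurrence.

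Let $n=d+1$. On $\Omega=\Lambda_L\times\RR\subset\RR^n$ define
\[
u(x',t)=\psi(x')\cosh(\sqrt E\,t),\qquad
\hat A(x',t)=\begin{pmatrix}A(x')&0\\0&1\end{pmatrix},\qquad
g=\grad u\cdot\hat A\grad u.
\]
Then $\theta^{-1}\le\hat A\le\theta$, and $\hat A$ extends to a Lipschitz function on $\overline\Omega$. We have $\chi u\in H^1_0(\Omega)$ for every compactly supported Lipschitz function $\chi$ on $\RR^n$. Equation \eqref{eq:weak} and an integration by parts in $t$ give
\begin{equation}\label{eq:harmonic}
\int_\Omega\grad v\cdot\hat A\grad u=0\qquad\text{for all $v\in H^1_0(\Omega)$ with bounded support.}
\end{equation}

For finite $L$, the faces of $\Omega$ are the sets $\Gamma_\nu=\{x\in\overline\Omega:x\cdot\nu=L/2\}$ with $\nu\in\{\pm e_1,\dots,\pm e_d\}$. We call a vector field $Y$ \emph{outward} if $Y\cdot\nu\ge0$ on each $\Gamma_\nu$, wherever $Y$ is defined. For $L=\infty$ every field is outward. The Jacobian matrix of $Y$ is $DY=(\partial_kY_i)_{i,k}$.

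\subsection{Local estimates}

We begin with a Rellich-type inequality.

\begin{lemma}\label{lem:rellich}
Every outward Lipschitz field $Y$ on $\overline\Omega$ with compact support satisfies
\begin{equation}\label{eq:rellich}
\int_\Omega g\diver Y-2\int_\Omega\grad u\cdot(DY)\hat A\grad u\le C\int_\Omega|Y|\,g.
\end{equation}
\end{lemma}

\begin{proof}
Extend $u$ by zero, and extend $Y$ to a Lipschitz field on $\RR^n$ with compact support in an open ball $B$. Let $\ell$ be its Lipschitz constant and let $s>0$ satisfy $s\ell<1$. Then $\Phi(x)=x-sY(x)$ is a bi-Lipschitz bijection of $\RR^n$ that fixes every point outside $B$. It maps $\Omega$ into $\Omega$. Indeed, if $x\in\Omega$ has distance $h>0$ from $\Gamma_\nu$, then $Y(x)\cdot\nu\ge-\ell h$, so
\[
\Phi(x)\cdot\nu\le L/2-h+s\ell h<L/2.
\]

Composition with $\Phi^{-1}$ is bounded on $H^1(\RR^n)$, and it sends $C_c^\infty(\Omega)$ to Lipschitz functions with compact support in $\Omega$. Hence it maps $H^1_0(\Omega)$ into itself. Applying this to $\chi u$, with a cutoff $\chi=1$ on $B$, we see that $u\circ\Phi^{-1}-u$ is an admissible test function in \eqref{eq:harmonic}, and it vanishes outside $B$. So the energy of $u\circ\Phi^{-1}$ in $\Omega\cap B$ is at least that of $u$. After a change of variables this reads
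\[
\int_{\Omega\cap B}g\le\int_{\Omega\cap B}\bigl((D\Phi)^{-T}\grad u\bigr)\cdot(\hat A\circ\Phi)\bigl((D\Phi)^{-T}\grad u\bigr)\det D\Phi.
\]
Here $\norm{\hat A\circ\Phi-\hat A}\le Cs|Y|$ and, with uniform remainders depending on $\ell$,
\[
(D\Phi)^{-T}=\Id+s(DY)^T+O(s^2),\qquad\det D\Phi=1-s\diver Y+O(s^2).
\]
Expanding, dividing by $s$ and letting $s\downarrow0$ yields \eqref{eq:rellich}.
\end{proof}

Next we need a substitute for the squared distance from a point $z$, together with an outward substitute for the radial field $x-z$.

\begin{lemma}\label{lem:distance}
There is $r_0\in(0,1/2]$ such that for each $z\in\Omega$ one can find a smooth function $q$ on $B(z,r_0)$ and, on $U=\overline\Omega\cap B(z,r_0)$, a Lipschitz function $\mu$ with values in $[1/2,2]$ and an outward Lipschitz field $X$ satisfying
\begin{equation}\label{eq:algebra}
\hat A\grad q=2\mu X,\qquad X\cdot\grad q=2q
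\end{equation}
and, with $y=x-z$,
\begin{equation}\label{eq:bounds}
\kappa^{-2}|y|^2\le q\le\kappa^2|y|^2,\qquad|X|+\norm{DX-\Id}\le C|y|,\qquad|\grad\mu|\le C.
\end{equation}
\end{lemma}

\begin{proof}
Let $M=\hat A(z)^{-1}$, so that $\norm{\hat A(x)M-\Id}\le C_0|y|$ in the operator norm. Choose $\sigma\in\{-1,1\}^n$ with $\sigma_kz_k\ge0$ for all $k$, let $\gamma=3C_0\theta$, and set
\begin{equation}\label{eq:q}
q=(y\cdot My)\,\e^{\gamma\,y\cdot M\sigma},\qquad
\mu=\frac{\grad q\cdot\hat A\grad q}{4q},\qquad
X=\frac{\hat A\grad q}{2\mu},
\end{equation}
with $\mu(z)=1$ and $X(z)=0$. For small $r_0$ the first bound in \eqref{eq:bounds} holds.

Write $O_k$ for any locally Lipschitz function $h$ on $U\setminus\{z\}$ with $|h|+|y||Dh|\le C|y|^k$ almost everywhere. Then $O_jO_k=O_{j+k}$, and
\[
\hat A=M^{-1}+O_1,\quad q=y\cdot My+O_3,\quad\grad q=2My+O_2,\quad1/q=O_{-2}.
\]
Thus $\grad q\cdot\hat A\grad q=4q+O_3$, that is, $\mu=1+O_1$. After decreasing $r_0$ we have $1/2\le\mu\le2$, hence $1/\mu=1+O_1$ and $X=y+O_2$. This proves \eqref{eq:bounds} and, since $U$ is convex, the Lipschitz continuity of $\mu$ and $X$. The identities \eqref{eq:algebra} hold by definition.

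It remains to show that $X$ is outward. By \eqref{eq:q} it is a positive multiple of $\hat AM\xi$, where $\xi=2y+\gamma(y\cdot My)\sigma$. Decrease $r_0$ once more, so that $|\xi|\le3|y|$. Let $x\in\Gamma_\nu\cap U$. Then $y\cdot\nu\ge0$. Moreover $z\cdot\nu>L/2-1/2\ge0$, which gives $\sigma\cdot\nu=1$. Therefore
\[
\nu\cdot\hat AM\xi\ge\nu\cdot\xi-C_0|y||\xi|\ge(\gamma/\theta-3C_0)|y|^2=0.\qedhere
\]
\end{proof}

Let $r_1=r_0/(2\kappa)$. Given $z\in\Omega$ and $0<r\le r_1$, put $w=(1-q/r^2)_+$ on $B(z,r_0)$ and $w=0$ elsewhere. This weight is non-decreasing in $r$, and \eqref{eq:bounds} shows that
\begin{equation}\label{eq:support}
\tfrac34\,\mathbf 1_{B(z,r/(2\kappa))}\le w\le\mathbf 1_{B(z,\kappa r)}.
\end{equation}
We introduce the three integrals
\[
I_k(r)=\int_\Omega u^{2-k}\,(X\cdot\grad u)^k\,\mu w^2,\qquad k=0,1,2.
\]
They are continuously differentiable in $r$, because $w^2$ is.

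\begin{lemma}\label{lem:derivatives}
For all $z\in\Omega$ and $0<r\le r_1$ we have $I_1\ge0$ and
\begin{equation}\label{eq:derivatives}
|rI_0'-2I_1-nI_0|\le CrI_0,\qquad rI_1'-2I_2-nI_1\ge-CrI_1.
\end{equation}
\end{lemma}

\begin{proof}
From \eqref{eq:algebra} we obtain
\begin{equation}\label{eq:transport}
r\partial_r(w^k)=-X\cdot\grad(w^k)\quad(k=2,3),\qquad
\frac{r^2}6\hat A\grad(w^3)=-\mu w^2X.
\end{equation}
On the support of $w$, the bounds \eqref{eq:bounds} give $X=O(r)$, $DX=\Id+O(r)$ and $\diver(\mu X)=(n+O(r))\mu$. Since $uw\in H^1_0(\Omega)$, we may integrate by parts without boundary terms:
\[
rI_0'=-\int_\Omega u^2\mu X\cdot\grad(w^2)=\int_\Omega\diver(u^2\mu X)\,w^2=2I_1+(n+O(r))I_0.
\]
This is the first inequality. Testing \eqref{eq:harmonic} with $uw^3$ and using \eqref{eq:transport} gives
\begin{equation}\label{eq:energy}
I_1=\frac{r^2}6\int_\Omega g\,w^3\ge0.
\end{equation}
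Now take the outward field $Y=\frac{r^2}6w^3X$. By \eqref{eq:transport} and \eqref{eq:energy}, the three integrals in \eqref{eq:rellich} are
\begin{align*}
\int_\Omega g\diver Y&=(n+O(r))I_1-\frac{r^2}6\int_\Omega g\,r\partial_r(w^3)\\
&=(n+2+O(r))I_1-rI_1',\\
\int_\Omega\grad u\cdot(DY)\hat A\grad u&=(1+O(r))I_1+\frac{r^2}6\int_\Omega(X\cdot\grad u)\,\grad(w^3)\cdot\hat A\grad u\\
&=(1+O(r))I_1-I_2,\\
\int_\Omega|Y|\,g&=O(r)I_1.
\end{align*}
Thus Lemma~\ref{lem:rellich} says that $nI_1-rI_1'+2I_2\le CrI_1$.
\end{proof}

\subsection{Summation over the centers}

For a non-empty set $F\subset\Lambda_L$ and $\rho>0$ let
\[
F_\rho=\{x\in\Lambda_L:\dist(x,F)<\rho\}.
\]
Fix $R=r_1/(12\kappa)$. The next estimate allows an arbitrary set $F$, which will make it easy to iterate.

\begin{proposition}\label{prop:shrink}
There is $C_1\ge2$ such that for all non-empty $F\subset\Lambda_L$, all $\tau\ge1+\sqrt E$ and all $\rho\in(0,1/2]$,
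\[
\norm\psi_{L^2(F_R)}^2\ge\e^{-\tau}\quad\Longrightarrow\quad\norm\psi_{L^2(F_\rho)}^2\ge\rho^{C_1\tau}.
\]
\end{proposition}

\begin{proof}
Since $\rho^2\le\e^{-1}$, only the case $\rho<R$ needs proof. Choose a maximal set $P\subset F$ whose points have mutual distances at least $R$. Let $J_k(r)$ be the sum of the integrals $I_k(r)$ over the centers $z\in P\times\{0\}$. The balls $B(z,r_0)$ cover no point more than $C$ times, and $u\in H^1(\Lambda_L\times(-1/2,1/2))$. So these sums and their termwise derivatives converge locally uniformly in $r$, and Lemma~\ref{lem:derivatives} holds with $J_k$ in place of $I_k$.

For $|t|\le1/2$ we have $\psi^2\le u^2\le\e^\tau\psi^2$. By maximality of $P$, every point of $F_R\times(-R,R)$ is at distance less than $3R=r_1/(4\kappa)$ from some center. Hence \eqref{eq:support} and the hypothesis give
\begin{equation}\label{eq:comparison}
J_0(r)\le C\e^\tau\norm\psi_{L^2(F_{\kappa r})}^2\le C\e^\tau,\qquad J_0(r_1/2)\ge C^{-1}\e^{-\tau}.
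\end{equation}

As $J_0$ is continuous and non-decreasing, it is positive exactly on an interval $(a,r_1]$ with $0\le a<r_1/2$. There we define the frequency $f=J_1/J_0\ge0$. By \eqref{eq:derivatives} and the Cauchy--Schwarz inequality $J_1^2\le J_0J_2$,
\[
rf'\ge2\,\frac{J_0J_2-J_1^2}{J_0^2}-Crf\ge-Crf.
\]
So $\e^{Cr}f(r)$ is non-decreasing.

By \eqref{eq:comparison}, $\log J_0$ grows by at most $C\tau$ on $[r_1/2,r_1]$. The mean value theorem gives a point $r_*$ of this interval at which $rJ_0'/J_0\le C\tau$. The first inequality in \eqref{eq:derivatives} yields $f(r_*)\le C\tau$, and then $f\le C\tau$ on all of $(a,r_*]$ by monotonicity. The same inequality now gives $rJ_0'/J_0\le C\tau$ on $(a,r_*]$. Integrating, we get
\[
J_0(r)\ge(r/r_*)^{C\tau}J_0(r_*)\ge r^{C\tau}J_0(r_1/2),\qquad a<r\le r_*.
\]
By continuity this forces $a=0$. Taking $r=\rho/\kappa$ and using \eqref{eq:comparison}, we find
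\[
\norm\psi_{L^2(F_\rho)}^2\ge C^{-1}\e^{-2\tau}(\rho/\kappa)^{C\tau}.
\]
Since $\rho\le1/2$ and $\tau\ge1$, the right-hand side is at least $\rho^{C_1\tau}$ for a suitable~$C_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F=\{z_j:j+\Lambda_1\subset\Lambda_L\}$ and $m(s)=\norm\psi_{L^2(F_s)}^2$. Then $F_\delta\subset S_{Z,\delta}(L)$. Every point of $\Lambda_L$ is within $\sqrt d$ of one of the indices $j$ that occur in $F$, so $m(s)=1$ for $s\ge2\sqrt d$.

Convexity of $\Lambda_L$ gives $(F_s)_\rho=F_{s+\rho}$. Apply Proposition~\ref{prop:shrink} to $F_s$ with $\rho=R/2$. With $C_2=C_1\log(2/R)\ge1$ we obtain, for $s>0$ and $\tau\ge1+\sqrt E$,
\[
m(s+R)\ge\e^{-\tau}\quad\Longrightarrow\quad m(s+R/2)\ge\e^{-C_2\tau}.
\]
Let $k=\lceil4\sqrt d/R\rceil$. Starting from $\tau=1+\sqrt E$, we use this implication for $s=kR/2,(k-1)R/2,\dots,R/2$ and arrive at $m(R)\ge\exp(-C_2^k(1+\sqrt E))$. One more application of the proposition, to $F$ itself, shows that
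\begin{equation}\label{eq:mass}
m(\delta/2)\ge(\delta/2)^{C_1C_2^k(1+\sqrt E)}\ge\delta^{C(1+\sqrt E)}.
\end{equation}

Finally, let $\phi=(1-\dist(\cdot,F)/\delta)_+$. This function is at least $1/2$ on $F_{\delta/2}$ and vanishes outside $F_\delta$. Equation \eqref{eq:weak} with $v=\psi$ gives $\norm{\grad\psi}_{L^2(\Lambda_L)}\le\sqrt{\theta E}$, so $\norm{\grad(\phi\psi)}_{L^2(\Lambda_L)}\le\sqrt{\theta E}+\delta^{-1}$. With $v=\phi\psi$ it therefore gives
\[
\frac E2\,m(\delta/2)\le E\int_{\Lambda_L}\phi\psi^2=\int_{F_\delta}\grad(\phi\psi)\cdot A\grad\psi
\le\theta\bigl(\sqrt{\theta E}+\delta^{-1}\bigr)\norm{\grad\psi}_{L^2(F_\delta)}.
\]
Since $\delta<1/2$, we have $2\theta(\sqrt{\theta E}+\delta^{-1})\le\delta^{-C(1+\sqrt E)}$. Inserting \eqref{eq:mass} and squaring proves \eqref{eq:main}.
\end{proof}

\end{document}
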